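\documentclass{article}

\usepackage{amsmath, amsthm, amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\DD{{\cal D}}
\def\EE{{\cal E}}
\def\KK{{\cal K}}
\def\MM{{\cal M}}
\def\FF{{\cal F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Rate of convergence to equilibrium for the chord swap chain,
  uniformly in the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We consider the chord swap chain, a random walk on the ways of
  gluing in pairs the sides of a $2n$-gon into an orientable surface
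  of prescribed genus $g$. Gross and \v{S}arkovi\'c proved that it
  mixes in polynomial time for each fixed $g$, and asked whether one
  polynomial serves for all genera. We show that it does: the spectral
  gap is at least $n^{-C}$ whenever $n>2g$, with $C$ an absolute
  constant.

  We first prove a Poincar\'e inequality for moves which replace at
  most five edges of the associated one-face map. This is done by
  giving random lengths to the vertices and averaging over
  intermediate values of these lengths. We then break each of these
  moves into a chain of swaps that never leaves the given genus.
\end{abstract}

\tableofcontents

\section{Introduction and main results}
\label{sec:intro}

This paper concerns a random walk on the ways of gluing a polygon into
a surface. Label the sides of a $2n$-gon by $\Z_{2n}$, and call
\emph{corner} $i$ the initial point of side $i$. A \emph{chord
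  diagram} is an involution $\alpha$ of $\Z_{2n}$ with no fixed point,
and its $n$ orbits are the \emph{chords}. Gluing each side $i$ to the
side $\alpha(i)$, in opposite directions, produces a closed orientable
surface. The sets of corners which become one point, or
\emph{vertices}, are the cycles of the permutation
\begin{equation}
  \label{eq:sigma}
  \sigma(i) := \alpha(i)+1,
\end{equation}
and their number $v$ is related to the genus $g$ by $v = n+1-2g$. We
denote by $\DD_{n,g}$ the set of diagrams with $n$ chords and genus
$g$. These are the objects counted by the Harer--Zagier formula
\cite{HZ}; for $g=0$ they are the noncrossing matchings.

A \emph{swap} takes two chords and pairs their four ends in one of the
two other possible ways. The \emph{chord swap chain} on $\DD_{n,g}$
chooses one of the $n(n-1)$ swaps uniformly, and performs it if the
genus is preserved. We write $X\sim Y$ when $X,Y\in\DD_{n,g}$ differ
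by a swap.

\paragraph{Asymptotic behavior}

The chain is symmetric, so the uniform measure is an equilibrium. Its
Dirichlet form is
\begin{equation}
  \label{eq:E}
  \EE(u) := \frac{1}{2n(n-1)\,|\DD_{n,g}|}
  \sum_{(X,Y):\,X\sim Y} \big(u(X)-u(Y)\big)^2,
\end{equation}
and its \emph{spectral gap} $\gamma_{n,g}$ is the best constant in the
Poincar\'e inequality
\begin{equation}
  \label{eq:poincare}
  \gamma_{n,g}\,\Var u \le \EE(u)
  \qquad (u:\DD_{n,g}\to\R).
\end{equation}
Since $|\DD_{n,g}|\le(2n)^n$, the lazy version of the chain has mixing
time $O(\gamma_{n,g}^{-1}\,n\log n)$. Our aim is to bound
$\gamma_{n,g}$ from below independently of $g$.

\paragraph{One-face maps}

The glued sides form a graph on the surface, with $v$ vertices and $n$
edges. A thin neighborhood of this graph is a \emph{ribbon graph}: an
oriented surface made of $v$ discs and $n$ bands, which we still call
vertices and edges. It has a single boundary component, and reading
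the edges along it gives back the diagram up to rotation. We will use
repeatedly that adding an edge between two boundary components merges
them, while adding an edge with both ends on one component splits it
in two.

An \emph{$m$-exchange} deletes at most $m$ edges of the ribbon graph,
keeping all vertices, and inserts the same number of new edges, so
that the boundary is again connected. We apply this term to diagrams
too; rotations are then $0$-exchanges. For $h:\DD_{n,g}\to\R$ we set
\begin{equation}
  \label{eq:Delta}
  \Delta h(Z) := \max\big\{ |h(Z)-h(Z')| :
  Z' \text{ is obtained from $Z$ by a $5$-exchange} \big\}.
\end{equation}

\paragraph{Previous results}

In genus zero the chain contains the moves of the corner flip walk on
Dyck paths, whose mixing time is $O(n^3\log n)$ by the work of Wilson
\cite{Wil} (see also \cite{MT}). The chain in arbitrary genus is the
subject of a recent paper of Gross and \v{S}arkovi\'c \cite{GS}. They
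prove a polynomial lower bound on $\gamma_{n,g}$ for each fixed $g$,
with an exponent and a prefactor that deteriorate as $g$ grows, and
they observe that $\gamma_{n,0}=O(n^{-5/2})$. They then ask
\cite[Question 1.5]{GS} whether there are universal constants
$C_1,C_2$ such that $\gamma_{n,g}\ge C_1 n^{C_2}$ for all $n>2g$. We
know of no earlier polynomial bound when $g\to\infty$, which is the
typical situation: a uniformly random diagram has genus close to
$n/2$.

We will need one enumerative result, due to Walsh and Lehman \cite{WL}
(see also \cite{GSch,CFF}). Let $\KK$ be the set of vectors
$k=(k_1,\dots,k_v)$ of odd positive integers with sum $n+1$.

\begin{thm}[\cite{WL}]
  \label{thm:WL}
  Let $d_1,\dots,d_v$ be positive integers with sum $2n$, and let
  $m_j$ be the number of them equal to $j$. The number of diagrams in
  $\DD_{n,g}$ whose vertex degrees are $d_1,\dots,d_v$, in some order,
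  is
  \begin{equation*}
    \frac{2^{1-2g}\,n!}{\prod_j m_j!}\,
    \sum_{k\in\KK}\prod_{i=1}^v\frac{1}{k_i}\binom{d_i-1}{k_i-1}.
  \end{equation*}
\end{thm}

\paragraph{Main results}

Our results are the following. Expectations and variances on
$\DD_{n,g}$ refer to the uniform measure.

\begin{thm}
  \label{thm:main}
  There is an absolute constant $C$ with the following properties.
  \begin{enumerate}
  \item For all $n\ge1$, $0\le 2g\le n$ and $h:\DD_{n,g}\to\R$,
    \begin{equation*}
      \Var h \le C\,n^{13}\,\E\big[(\Delta h)^2\big].
    \end{equation*}
  \item For all $n\ge2$ and $0\le 2g<n$,
    \begin{equation*}
      \gamma_{n,g}\ge n^{-C}.
    \end{equation*}
    In particular, the lazy chord swap chain mixes in time
    $O(n^{C+1}\log n)$, uniformly in the genus.
  \end{enumerate}
\end{thm}

Point 2 answers the question of \cite{GS} affirmatively. The precise
transition probabilities play no role, as long as the chain is
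symmetric and every swap inside $\DD_{n,g}$ has at least inverse
polynomial probability. The exponent that comes out of the proof is
large, and we do not determine the true order of $\gamma_{n,g}$.

The restriction $n>2g$ in point 2 is necessary for $g\ge2$. Indeed,
twice the genus is the rank modulo $2$ of the crossing matrix of the
chords \cite{CL}. The diagram made of $n=2g$ diameters has genus $g$,
and any swap applied to it creates two chords with equal rows in this
matrix. Hence it is an isolated state. Point 1 holds also in this
case.

\paragraph{Strategy}

We start from an idea used by C\'aceres, Ca\~nizo and Mischler
\cite{CCM} for fragmentation equations, which has its origin in the
path methods of \cite{DS,Sin}. When a difference $u(x)-u(y)$ is not
directly controlled by the Dirichlet form, one breaks it at an
intermediate state $z$ and averages over a whole family of choices of
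$z$, so that no transition is overloaded. In our problem, an induction
on the genus that loses a power of $n$ for each handle cannot give a
uniform bound. We look instead for intermediate states in an enlarged
space, where all handles are treated at once.

To this end we give random lengths $\ell_1,\dots,\ell_v$ to the
vertices, by the Gamma randomization familiar from P\'olya urns. Given
the lengths, the edges are \emph{independent}, apart from the
condition that the boundary be connected. This condition is
determinantal, as has been known since the work of Bouchet \cite{Bou},
and its generating polynomial has no zeros in a half-plane \cite{MMN}.
A Poincar\'e inequality for fixed lengths then follows by the
sector-stability method of Alimohammadi, Anari, Shiragur and Vuong
\cite{AASV}, combined with the local-to-global induction of
\cite{AL,ALO}. The zero-free region and this method are not ours, but
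we include short proofs in the form we need.

It remains to move the lengths. Their law is a mixture indexed by
$\KK$, and here we use the averaging of \cite{CCM} twice. Neighboring
elements of $\KK$ are compared by averaging over intermediate length
vectors, and distant ones through random chains of neighbors. The
second argument, where the losses add up instead of multiplying, is
similar in spirit to the transport flows of \cite{AFST}.

Finally, exchanges must be broken into swaps. The obstacle is that an
exchange may shift a long stretch of the diagram by one position,
while a swap touches four positions and must preserve the genus. We
show that any diagram of positive genus with $n>2g$ can be made to
release a small handle, one foot of which then travels freely and
performs the shift.

Section \ref{sec:fixed} contains the inequality for fixed lengths, and
section \ref{sec:lengths} the estimates on the law of the lengths. The
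chains of swaps are built in section \ref{sec:swaps}. In section
\ref{sec:proof} we put these results together, and the Appendix
collects the facts on zeros of polynomials. The letter $C$ denotes
absolute constants, which may change from line to line.

\section{Poincar\'e inequalities for fixed vertex lengths}
\label{sec:fixed}

In this section and the next, $n\ge1$, $0\le2g\le n$, and
$h:\DD_{n,g}\to\R$ is invariant under rotations. Thus $h$ and
$\Delta h$ are functions of the ribbon graph.

Let $\MM$ be the set of ribbon graphs with connected boundary, $v$
numbered vertices, and $n$ numbered and oriented edges. Reading the
boundary from the left side of the first edge gives an element of
$\DD_{n,g}$, and each element arises $v!\,2^{n-1}(n-1)!$ times. Hence
we may work with a uniform $M\in\MM$. Its degrees $d_1,\dots,d_v$ are
positive and add up to $2n$.

Given $M$, take independent random variables $\ell_1,\dots,\ell_v$,
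where $\ell_i$ has the law $\Gamma(d_i)$ with density
$x^{d_i-1}e^{-x}/(d_i-1)!$. By Bayes' formula the law of $M$ given
$\ell$ is
\begin{equation}
  \label{eq:pi-ell}
  \pi_\ell(M) \propto \prod_{i=1}^v\frac{\ell_i^{d_i}}{(d_i-1)!}.
\end{equation}
It depends only on $\ell/|\ell|$, where $|\ell|:=\sum_i\ell_i$. We
will show:

\begin{thm}
  \label{thm:fixed}
  For every $\ell\in(0,\infty)^v$ it holds that
  $\Var_{\pi_\ell}h \le n^5\,\pi_\ell\big((\Delta h)^2\big)$.
\end{thm}

We begin with a discrete version. Let $\rho$ be a permutation of a
finite set, and let $E$ be a set of transpositions of it with disjoint
supports. For $S\subseteq E$ call $\alpha_S$ the product of the
elements of $S$, and define
\begin{equation}
  \label{eq:family}
  \FF_m(\rho,E) := \{ S\subseteq E : |S|=m,\
  \rho\alpha_S \text{ has a single cycle}\}.
\end{equation}

\begin{lem}
  \label{lem:discrete}
  Assume that $\FF=\FF_m(\rho,E)$ is not empty, and give it the
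  uniform measure. For $u:\FF\to\R$ let $\Delta u(S)$ be the maximum
  of $|u(S)-u(S')|$ over $S'\in\FF$ with $|S\setminus S'|\le5$. Then
  \begin{equation*}
    \Var u\le\binom{\max\{m,5\}}{5}\,\E\big[(\Delta u)^2\big].
  \end{equation*}
\end{lem}

\begin{proof}
  This is clear for $m\le5$, and we argue by induction on $m$. We
  abbreviate the event $\{e\in S\}$ to $e$, and ignore those $e$ with
  $\P(e)=0$. Consider the operator $Tu(e):=\E[u\mid e]$, from the
  functions of mean zero in $L^2(\FF)$ to $\ell^2(E)$ with weights
  $\P(e)$. Its adjoint sends $\phi$ to the centered version of
  $\sum_{e\in S}\phi(e)$. Hence $TT^*$ has entries
  $\P(e'\mid e)-\P(e')$, and by Lemma \ref{lem:influence} in the
  Appendix its eigenvalues are at most $5$. That is,
  \begin{equation*}
    \sum_e\P(e)\,\big(\E[u\mid e]-\E u\big)^2\le5\Var u.
  \end{equation*}
  Since $\sum_e\P(e)=m$, it follows that
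  \begin{equation*}
    (m-5)\Var u\le\sum_e\P(e)\Var(u\mid e).
  \end{equation*}
  Conditioning on $e$ gives the family
  $\FF_{m-1}(\rho\alpha_{\{e\}},E\setminus\{e\})$. By induction, for
  $m\ge 6$ the right hand side is at most
  $m\binom{m-1}{5}\E[(\Delta u)^2]$. To conclude, note that
  $\frac{m}{m-5}\binom{m-1}{5}=\binom m5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
  For large $L$ we build a ribbon graph $G_L$ with $v$ vertices. On
  the boundary of vertex $i$ we mark $N_i:=\lceil L\ell_i\rceil$
  disjoint arcs, called sites. We join every two distinct sites by one
  edge, ordering in any way the ends which lie in the same site.

  Let $\rho$ be the permutation sending each edge end of $G_L$ to the
  next one around its vertex, and identify each edge with the
  transposition of its two ends. For a set of edges $S$, the cycles of
  $\rho\alpha_S$ correspond to the boundary components of the spanning
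  subgraph with edge set $S$. So $\FF_n(\rho,E)$ is the set of
  spanning subgraphs with $n$ edges and connected boundary. Choose one
  of them uniformly, number and orient its edges at random, and call
  $\pi^L$ the resulting law on $\MM$. Replacing at most five elements
  of $S$ is a $5$-exchange, so Lemma \ref{lem:discrete} gives
  \begin{equation}
    \label{eq:fixed-L}
    \Var_{\pi^L}h\le n^5\,\pi^L\big((\Delta h)^2\big).
  \end{equation}

  A sequence of $n$ oriented edges is determined by a sequence of $2n$
  sites. Only $O(L^{2n-1})$ of these have a repeated site. Among the
  others, the number which produce a given $M\in\MM$ is
  \begin{equation*}
    \prod_{i=1}^v\frac{N_i(N_i-1)\cdots(N_i-d_i+1)}{(d_i-1)!}
    =(1+o(1))\,L^{2n}\prod_{i=1}^v\frac{\ell_i^{d_i}}{(d_i-1)!}.
  \end{equation*}
  Therefore $\pi^L\to\pi_\ell$ on the finite set $\MM$, and we may let
  $L\to\infty$ in \eqref{eq:fixed-L}.
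\end{proof}

\section{Bounds for the law of the lengths}
\label{sec:lengths}

With $\ell$ the random vector of the previous section, define
\begin{equation*}
  F(\ell):=\pi_\ell(h),\qquad V(\ell):=\Var_{\pi_\ell}h.
\end{equation*}
Both functions are smooth, bounded, symmetric in the $\ell_i$, and
homogeneous of degree zero. The goal of this section is the following
estimate.

\begin{thm}
  \label{thm:lengths}
  It holds that $\Var F(\ell)\le C\,n^8\,\E V(\ell)$.
\end{thm}

We first identify the law of $\ell$. Let $P$ be the probability on
$\KK$ given by $P(k)\propto\prod_i 1/k_i$, and let
$\nu_k:=\Gamma(k_1)\otimes\dots\otimes\Gamma(k_v)$.

\begin{lem}
  \label{lem:law}
  The law of $\ell/|\ell|$ is unchanged if $\ell$ is drawn from
  $\sum_k P(k)\,\nu_k$.
\end{lem}

\begin{proof}
  A diagram with degrees $d_1,\dots,d_v$ has $\prod_j m_j!$ vertex
  numberings which list them in this order. By Theorem \ref{thm:WL},
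  the density of $\ell$ is then proportional to
  \begin{equation*}
    e^{-|\ell|}\sum_{d}\sum_{k\in\KK}\prod_{i}
    \frac1{k_i}\binom{d_i-1}{k_i-1}\frac{\ell_i^{d_i-1}}{(d_i-1)!}
    =
    \frac{|\ell|^{n-1}}{(n-1)!}\;
    e^{-|\ell|}\sum_{k\in\KK}\prod_i\frac{\ell_i^{k_i-1}}{k_i!},
  \end{equation*}
  where we have used the multinomial theorem and
  $\sum_i(d_i-k_i)=n-1$. Without the factor $|\ell|^{n-1}$, this is
  proportional to the density of $\sum_kP(k)\nu_k$. As the last sum is
  a homogeneous polynomial, that factor does not affect the law of
  $\ell/|\ell|$.
\end{proof}

We say that $k,k'\in\KK$ are \emph{neighbors} if $k'$ is obtained by
adding $2$ to one coordinate of $k$ and subtracting $2$ from another.
For $H:\KK\to\R$, let $\delta H(k)$ be the maximum of $|H(k)-H(k')|$
over the neighbors of $k$ (zero if there are none).

\begin{lem}
  \label{lem:compositions}
  If $H:\KK\to\R$ is symmetric, then
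  $\Var_PH\le(n+1)^4\,P\big((\delta H)^2\big)$.
\end{lem}

\begin{proof}
  Set $N:=n+1=v+2g$.

  \smallskip\noindent\textbf{First step (a Markov representation).}
  The sum of $\prod_{j=1}^v(k_1+\dots+k_j)^{-1}$ over the $v!$
  permutations of the coordinates equals $\prod_i1/k_i$, as one sees
  by induction on $v$. Since $H$ and $\delta H$ are symmetric, we may
  replace $P$ by the probability proportional to
  $\prod_j(k_1+\dots+k_j)^{-1}$. (This is the usual size-biased
  ordering of the cycles of a permutation.) Write
  \begin{equation*}
    k_1+\dots+k_j=j+2s_j,
    \qquad 0\le s_1\le\dots\le s_v=g.
  \end{equation*}
  For integers $s\ge0$ define $Q_0(s):=1$ and, for $j\ge1$,
  \begin{equation*}
    q_j(s):=\frac{Q_{j-1}(s)}{j+2s},
    \qquad Q_j(s):=\sum_{t=0}^sq_j(t).
  \end{equation*}
  Then $s_v,s_{v-1},\dots,s_1$ is a Markov chain: given $s_{j+1}=a$,
  the variable $s_j$ has law $q_j(\cdot)/Q_j(a)$ on $\{0,\dots,a\}$.

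  \smallskip\noindent\textbf{Second step (a coupling).} We claim that
  $Q_j/Q_{j-1}$ is nondecreasing. This is clear for $j=1$. If it holds
  for $j-1$, then
  \begin{equation*}
    \frac{q_j(s)}{q_{j-1}(s)}
    =\frac{j-1+2s}{j+2s}\;\frac{Q_{j-1}(s)}{Q_{j-2}(s)}
  \end{equation*}
  is nondecreasing, and hence so is the quotient of the partial sums.
  As a consequence, with $Q_j(-1):=0$, the ratio
  \begin{equation*}
    \frac{Q_j(s-1)}{Q_j(s)}=1-\frac{Q_{j-1}(s)}{(j+2s)\,Q_j(s)}
  \end{equation*}
  is nondecreasing in $s$. This gives
  \begin{equation*}
    \frac{Q_j(s-1)}{Q_j(a)}\le\frac{Q_j(s)}{Q_j(a+1)}
    \le\frac{Q_j(s)}{Q_j(a)}
    \qquad(0\le s\le a).
  \end{equation*}
  So the quantile coupling of the transitions from $a$ and from $a+1$
  produces two values whose difference is $0$ or $1$.

  Now fix $j<v$, the values $s_{j+1},\dots,s_v$, and $a<s_{j+1}$. Run
  two copies of the chain downwards from $s_j=a$ and $s_j'=a+1$, using
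  this coupling until they meet and keeping them equal afterwards.
  Then $s'_t-s_t$ is $1$ on an interval $i\le t\le j$, and $0$
  elsewhere. Thus $k'_i=k_i+2$, $k'_{j+1}=k_{j+1}-2$, and the other
  coordinates agree: $k$ and $k'$ are neighbors. If $G(a)$ and $D(a)$
  denote the conditional expectations of $H$ and $(\delta H)^2$ given
  $s_j=a$ and $s_{j+1},\dots,s_v$, we deduce that
  \begin{equation}
    \label{eq:step}
    \big(G(a+1)-G(a)\big)^2\le D(a).
  \end{equation}

  \smallskip\noindent\textbf{Third step (summation along chains).} Let
  $p$ be the conditional law of $s_j$. Since $Q_{j-1}$ is
  nondecreasing and $1\le j+2s\le N$, we have $p(a)\le Np(t)$ whenever
  $a\le t\le s_{j+1}$. By \eqref{eq:step} and the Cauchy--Schwarz
  inequality,
  \begin{multline*}
    \Var_pG=\sum_{a<b}p(a)p(b)\big(G(a)-G(b)\big)^2
    \\
    \le N\sum_tD(t)\sum_{a\le t}p(a)
    \le N^3\sum_tp(t)D(t).
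  \end{multline*}
  After averaging over $s_{j+1},\dots,s_v$, the right hand side
  becomes $N^3P((\delta H)^2)$. The left hand sides, summed over
  $j=1,\dots,v-1$, give $\Var H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lengths}]
  By Lemma \ref{lem:law} we may draw $k$ from $P$ and then $\ell$ from
  $\nu_k$. Setting $H(k):=\nu_k(F)$ and $W(k):=\Var_{\nu_k}F$,
  \begin{equation}
    \label{eq:split}
    \Var F=P(W)+\Var_PH.
  \end{equation}

  \smallskip\noindent\textbf{First step (bound for $W$).} From
  \eqref{eq:pi-ell} we have
  $\ell_i\partial_iF=\Cov_{\pi_\ell}(h,d_i)$. As
  $\sum_id_i^2\le4n^2$, it follows that
  $\sum_i(\ell_i\partial_iF)^2\le4n^2V$. Under $\nu_k$ the variables
  $\log\ell_i$ are independent, with log-concave densities and
  variances at most $\pi^2/6$. A log-concave probability on $\R$
  satisfies the Poincar\'e inequality with a constant at most $12$
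  times its variance \cite{Bob}, and this inequality tensorizes. Hence
  \begin{equation}
    \label{eq:W}
    W(k)\le C\,n^2\,\nu_k(V).
  \end{equation}

  \smallskip\noindent\textbf{Second step (intermediate lengths).} For
  $a\ge1$, the quotient of the densities of $\Gamma(a+2)$ and
  $\Gamma(a)$ is $x^2/(a(a+1))$, which is at least $1/8$ for
  $x\ge a/2$. By the Paley--Zygmund inequality, $\Gamma(a)$ gives mass
  at least $1/8$ to this half-line. So the minimum of the two
  densities has integral at least $1/64$. It follows that for
  neighbors $k,k'$ there is a measure $\omega$ of mass at least
  $64^{-2}$ with $\omega\le\nu_k$ and $\omega\le\nu_{k'}$. We write
  \begin{equation*}
    H(k)-H(k')=\big(H(k)-F(\ell)\big)+\big(F(\ell)-H(k')\big),
  \end{equation*}
  take squares, and average over $\ell$ with respect to $\omega$. This
  yields
  \begin{equation}
    \label{eq:neighbors}
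    \big(H(k)-H(k')\big)^2\le C\,\big(W(k)+W(k')\big).
  \end{equation}

  \smallskip\noindent\textbf{Third step (conclusion).} Each $k$ has at
  most $v^2$ neighbors $k'$, and they satisfy $P(k)\le3P(k')$. So
  \eqref{eq:neighbors} implies $P((\delta H)^2)\le Cn^2P(W)$. Since
  $H$ is symmetric, Lemma \ref{lem:compositions} gives
  $\Var_PH\le Cn^6P(W)$. We conclude by \eqref{eq:split} and
  \eqref{eq:W}.
\end{proof}

\section{Chains of swaps}
\label{sec:swaps}

Throughout this section $g\ge1$ and $n>2g$. We write a diagram as a
word of length $2n$ in which each letter occurs twice. Capital letters
stand for subwords, possibly empty. A swap amounts to interchanging an
occurrence of one letter with an occurrence of another. Unless
otherwise stated, words are read cyclically.

A \emph{block move} interchanges two adjacent subwords of a cyclic
word. The \emph{distance} between two diagrams is the least number of
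block moves which take one cyclic word to the other, up to renaming
letters. Moving one letter, or cyclically rotating one subword, is a
block move; a swap takes at most two. A block move is specified by
three cut points, so a ball of radius $r$ contains at most
\begin{equation*}
  b_r:=(2n)^{3r+1}
\end{equation*}
diagrams.

\begin{dfn}
  We say that $X$ is \emph{$r$-linked} to $Y$ if there is a chain
  $X=X_0\sim X_1\sim\dots\sim X_m=Y$ in $\DD_{n,g}$ all of whose terms
  are within distance $r$ of $X$. We say \emph{linked} when $r$ is an
  absolute constant.
\end{dfn}

No bound on $m$ is required. Links can be reversed, and a bounded
number of them can be concatenated. So can any number of them,
provided that their endpoints stay within a bounded distance of the
starting point. The interest of the definition lies in the following
bound.

\begin{lem}
  \label{lem:paths}
  For any $u:\DD_{n,g}\to\R$, summing over the pairs $(X,Y)$ such that
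  $X$ is $r$-linked to $Y$,
  \begin{equation*}
    \frac1{|\DD_{n,g}|}\sum_{(X,Y)}\big(u(X)-u(Y)\big)^2
    \le 2n^2\,b_r^3\;\EE(u).
  \end{equation*}
\end{lem}

\begin{proof}
  For each pair choose a chain without repetitions. It has at most
  $b_r$ terms. A given diagram belongs to at most $b_r^2$ of these
  chains, since $X$ is within distance $r$ of it and $Y$ is within
  distance $r$ of $X$. Now apply the Cauchy--Schwarz inequality along
  each chain and use \eqref{eq:E}.
\end{proof}

A \emph{lift} of $Z\in\DD_{n-2,g-1}$ is any diagram whose cyclic word
is obtained from that of $Z$ by inserting a block $fefe$, with two new
letters. We call this block the \emph{handle}. Lifts have genus $g$,
as they correspond to the connected sum with a torus. We will prove:

\begin{thm}
  \label{thm:swaps}
  Assume that $g\ge1$ and $n>2g$.
  \begin{enumerate}
  \item Every $X\in\DD_{n,g}$ is linked to a lift of some
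    $Z\in\DD_{n-2,g-1}$.
  \item If $Z,Z'\in\DD_{n-2,g-1}$ differ by a $5$-exchange, then every
    lift of $Z$ is linked to every lift of $Z'$.
  \end{enumerate}
\end{thm}

We use the following rules. The first three are the classical
cut-and-paste rules for surfaces.
\begin{itemize}
\item[(R1)] The genus does not change if we insert a \emph{leaf} $aa$
  anywhere, or if we replace $eUeV$ by $eaUaeV$. These operations add
  a pendant edge and subdivide an edge, respectively.
\item[(R2)] The genus of $eUeV$ does not change if $U$ or $V$ is
  rotated cyclically. Indeed, gluing the two sides $e$ gives an
  annulus whose boundary words are $U$ and $V$.
\item[(R3)] The genus of $fBeCfDeE$ is one more than that of $DCBE$.
  Three applications of (R2) turn the first word into $fefeEDCB$.
\item[(R4)] The swap
  $\{i,i'\},\{j,j'\}\to\{i,j\},\{i',j'\}$ replaces the permutation
  $\sigma$ of \eqref{eq:sigma} by $\sigma\circ(i\;j')\circ(i'\;j)$.
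  Hence it preserves the genus if $i,j'$ are in different cycles of
  $\sigma$, and $i',j$ are in the same cycle of $\sigma\circ(i\;j')$.
\end{itemize}

\subsection{Releasing a handle}

\begin{proof}[Proof of point 1 in Theorem \ref{thm:swaps}]
  Note that $n\ge3$ and $v\ge2$.

  \smallskip\noindent\textbf{First step (creating a leaf).} Assume
  that $X$ has no leaf. Suppose first that for some $i$ the corners
  $i$ and $i+2$ belong to different vertices. Take $j=i+1$,
  $i'=\alpha(i)$ and $j'=\alpha(j)$. Then $\sigma(j')=i+2$ and
  $\sigma(i')=j$, so (R4) applies, and the swap creates the leaf
  $\{i,i+1\}$.

  If there is no such $i$, then there are exactly two vertices, formed
  by the even and by the odd corners. Every chord then has an even and
  an odd end. Take two chords, with even ends $i$ and $j$. The
  permutation $\sigma\circ(i\;j')$ has a single cycle, so (R4)
  applies. The new diagram has two vertices, which are no longer the
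  parity classes since $i$ and $j+1$ belong to the same one. Hence it
  has a leaf or falls under the previous case.

  After at most two swaps, then, we have a word $X_0$ of genus $g$
  with a leaf $aa$ inserted. By (R1), the swaps $aax\to xaa$ move this
  leaf to any place in $X_0$.

  \smallskip\noindent\textbf{Second step (rotations by two).} Suppose
  that $X_0=e\,xyU\,e\,V$, where $x,y$ are single occurrences of
  letters. Bring the leaf just before the second $e$, and perform the
  two swaps
  \begin{equation*}
    e\,xyU\,aa\,e\,V
    \;\to\; e\,a\,yUx\,a\,e\,V
    \;\to\; e\,aa\,Uxy\,e\,V.
  \end{equation*}
  By (R1) and (R2) the three words have genus $g$. Repeating this, for
  any chord $e$ we can rotate each of the two subwords delimited by
  $e$ by any even amount. Each word met on the way is obtained from
  the initial one by rotating those two subwords and moving the two
  occurrences of $a$. So the result is linked to the initial diagram.

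  \smallskip\noindent\textbf{Third step (creating an odd chord).} Call
  a chord $e$ of $X_0=eUeV$ \emph{odd} if $U$, and hence $V$, has odd
  length. Assume that $X_0$ has no odd chord, so that every chord
  joins positions of opposite parity. Even rotations preserve this
  property. As $g\ge1$, there are two crossing chords $e,f$. Writing
  $X_0=eUeV$, the letter $f$ occurs once in $U$ and once in $V$, and
  since $f$ is not odd, its positions within $U$ and within $V$ have
  the same parity. By even rotations we can make $f$ the first letter
  of both subwords, or else the last letter of both. In either case,
  up to interchanging the names $e$ and $f$, we reach
  \begin{equation*}
    ef\,U'\,ef\,V',\qquad\text{with $U'$ of odd length.}
  \end{equation*}
  Here $e=\{1,s\}$ and $f=\{2,s+1\}$ for some even $s$, and $\sigma$
  preserves parity. Take $i=1$, $i'=s$, $j=s+1$ and $j'=2$. Then $i$
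  and $j'$ belong to different vertices, while $\sigma(i)=j$ and
  $\sigma(i')=j'$. By (R4), the swap leading to $efU'feV'$ preserves
  the genus, and by (R1) it does so also in the presence of the leaf.
  The new word has an odd chord.

  \smallskip\noindent\textbf{Fourth step (the handle).} We may now
  assume that $X_0=eUeV$ with $U$ and $V$ of odd length. Some letter
  $f$ occurs once in each of them, and even rotations generate all
  their rotations. We make $f$ the last letter of $U$ and the first of
  $V$, and move the leaf out of the resulting block $fef$. The whole
  word, leaf included, is now of the form $fef\,W_1\,e\,W_2$. By (R3)
  its genus does not change as the last $e$ is moved across $W_1$, one
  swap of adjacent letters at a time. We arrive at $fefe\,W_1W_2$,
  which is a lift.
\end{proof}

\subsection{Performing exchanges}

\begin{lem}
  \label{lem:one}
  If $Z,Z'\in\DD_{n-2,g-1}$ differ by a $1$-exchange, then every lift
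  of $Z$ is linked to every lift of $Z'$.
\end{lem}

\begin{proof}
  We first show that all lifts of one cyclic word $Z$ are linked. The
  handle can cross a letter $x$ through the swaps
  \begin{equation*}
    fefe\,x\to fef\,x\,e\to fe\,x\,fe\to f\,x\,efe\to x\,fefe,
  \end{equation*}
  which preserve the genus by (R3). This places it anywhere in $Z$. It
  remains to rotate the diagram with respect to the polygon. Start
  from $fefe\,W$ in positions $1,\dots,2n$, and move the second $e$
  across $W$ by adjacent swaps, which is again allowed by (R3). In the
  resulting diagram $fef\,W\,e$ the handle occupies positions
  $2n,1,2,3$ and is followed by $W$, so this is the initial diagram
  rotated by one step. This can be repeated. All the words used
  consist of $Z$ and four additional occurrences of letters, so they
  are within distance $4$ of each other.

  Now, deleting the edge $c$ from the ribbon graph of $Z=cUcV$ leaves
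  two boundary components, with words $U$ and $V$. The new edge must
  join them. Hence $Z'=cU'cV'$, where $U'$ and $V'$ are rotations of
  $U$ and $V$. If $U=xU_1$, a rotation by one step is carried out by
  \begin{equation*}
    c\,fefe\,xU_1\,c\,V
    \;\to\cdots\to\; c\,fef\,xU_1\,e\,c\,V
    \;\to\; c\,fefe\,U_1x\,c\,V,
  \end{equation*}
  where the last swap interchanges $x$ and $e$. All these words have
  genus $g$, by (R2) and (R3). We repeat this as many times as needed,
  for $U$ and for $V$. The successive words $cU''cV''$ stay within
  distance $2$ of $Z$, so the links can be concatenated.
\end{proof}

The next lemma is a form of the usual reduction of a surface to normal
form by sliding handles.

\begin{lem}
  \label{lem:many}
  An $m$-exchange can be obtained as a sequence of at most $4m$
  $1$-exchanges.
\end{lem}

\begin{proof}
  Let $Y$ be a ribbon graph, and let $A,A'$ be sets of $m$ edges
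  attached to it such that $Y\cup A$ and $Y\cup A'$ have connected
  boundary. We may take all their ends to be disjoint. We will find an
  edge $e_0$ which can be brought into each of $A$ and $A'$ by at most
  two $1$-exchanges that do not touch $Y$. The result then follows by
  induction on $m$, replacing $Y$ by $Y\cup\{e_0\}$.

  For any new edge $e_0$, the graph $Y\cup A\cup\{e_0\}$ has two
  boundary components. Give them different colors, and say that an
  edge is \emph{mixed} if its two sides have different colors. The
  edge $e_0$ is mixed. If some $e\in A$ is mixed, deleting it leaves a
  connected boundary, so $e$ can be exchanged for $e_0$. If no edge of
  $A$ is mixed, then along the boundary of $Y$ the color changes
  exactly at the two ends of $e_0$. We choose $e_0$ so as to exclude
  this.

  If $Y$ has at least two boundary components, let $e_0$ join two of
  them. The color cannot change exactly once along a circle, so we are
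  done.

  If $Y$ has a single boundary component, let the ends of $e_0$ be the
  endpoints of a short arc $I$ on a vertex, disjoint from the ends of
  $A$ and $A'$. Before adding $e_0$, delete any $e\in A$. This leaves
  two boundary components, one of which contains $I$. Reinsert $e$
  with one end inside $I$ and the other end on the other component.
  Now add $e_0$. If no edge of the modified set $A$ were mixed, $I$
  would have one color and the rest of the boundary of $Y$ the other.
  This is impossible, because a side of $e$ connects them. The same
  argument applies to $A'$.
\end{proof}

Point 2 of Theorem \ref{thm:swaps} follows from Lemmas \ref{lem:one}
and \ref{lem:many}, by concatenating at most $20$ links.

\section{Proof of the main theorem}
\label{sec:proof}

We can now prove the two points of Theorem \ref{thm:main}, in this
order.

\subsection{The inequality for exchanges}

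\begin{proof}[Proof of point 1]
  If $h$ is invariant under rotations, Theorems \ref{thm:lengths} and
  \ref{thm:fixed} give
  \begin{equation*}
    \Var h=\E V(\ell)+\Var F(\ell)
    \le Cn^8\,\E V(\ell)
    \le Cn^{13}\,\E\big[(\Delta h)^2\big].
  \end{equation*}
  For a general $h$, let $\bar h$ be its average over rotations.
  Definition \eqref{eq:Delta} shows that $|h-\bar h|\le\Delta h$ and
  $\Delta\bar h\le2\Delta h$. We conclude by applying the previous
  bound to $\bar h$, since $\Var h=\E[(h-\bar h)^2]+\Var\bar h$.
\end{proof}

\subsection{Spectral gap of the chord swap chain}

\begin{proof}[Proof of point 2 for $g\ge1$]
  Write $\DD:=\DD_{n,g}$ and $\DD':=\DD_{n-2,g-1}$. For $Z\in\DD'$ let
  $Z^+$ be the lift obtained by appending $fefe$ at the end of its
  word; the map $Z\mapsto Z^+$ is injective. By Theorem
  \ref{thm:swaps} there is an absolute constant $r$ such that:
  \begin{itemize}
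  \item each $X\in\DD$ is $r$-linked to $(Z_X)^+$ for some
    $Z_X\in\DD'$;
  \item $Z^+$ is $r$-linked to $(Z')^+$ whenever $Z$ and $Z'$ differ
    by a $5$-exchange.
  \end{itemize}
  In particular, each $Z\in\DD'$ equals $Z_X$ for at most $b_r$
  diagrams $X$.

  Given $u:\DD\to\R$, define $h(Z):=u(Z^+)$ and let $\E h$ be its mean
  on $\DD'$. Then
  \begin{align*}
    |\DD|\Var u
    &\le\sum_{X\in\DD}\big(u(X)-\E h\big)^2
    \\
    &\le2\sum_{X\in\DD}\big(u(X)-h(Z_X)\big)^2
      +2b_r\sum_{Z\in\DD'}\big(h(Z)-\E h\big)^2
    \\
    &\le2\sum_{X\in\DD}\big(u(X)-u((Z_X)^+)\big)^2
      +Cn^{13}b_r\sum_{Z\in\DD'}\big(\Delta h(Z)\big)^2,
  \end{align*}
  where the last step uses point 1 on $\DD'$. Each of the last two
  sums is a sum of terms $(u(X)-u(Y))^2$ over distinct $r$-linked
  pairs. Lemma \ref{lem:paths} therefore gives
  \begin{equation*}
    \Var u\le C\,n^{15}\,b_r^4\;\EE(u),
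  \end{equation*}
  and $b_r=(2n)^{3r+1}$ with $r$ absolute.
\end{proof}

\begin{proof}[Proof of point 2 for $g=0$]
  This case is already covered by \cite{GS}; we recall how it follows
  from \cite{Wil}. A noncrossing diagram is encoded by the Dyck path
  which goes up at the first end of each chord and down at the second.
  Turning a valley at positions $i,i+1$ into a peak replaces two
  chords $\{j,i\},\{i+1,j'\}$ by $\{i,i+1\},\{j,j'\}$, which is a
  swap. Consider the lazy walk on Dyck paths which picks a pair of
  consecutive steps uniformly, and interchanges them if the result is
  a Dyck path. Its Dirichlet form is at most $Cn\,\EE$. Its mixing
  time is $O(n^3\log n)$ \cite{Wil,MT}, and hence so is its relaxation
  time. Therefore $\gamma_{n,0}^{-1}\le Cn^4\log n$.
\end{proof}

\section{Appendix}

We prove here the bound used in Lemma \ref{lem:discrete}. Lemma
\ref{lem:halfplane} is the stability of the quasi-tree polynomial of a
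ribbon graph (see \cite{Bou,MMN}), and the other two lemmas follow the
arguments of \cite{AASV}. With the notation of \eqref{eq:family}, set
\begin{equation*}
  p_m(z):=\sum_{S\in\FF_m(\rho,E)}\ \prod_{e\in S}z_e,
  \qquad p:=\sum_mp_m
  \qquad(z\in\mathbb{C}^E).
\end{equation*}

\begin{lem}
  \label{lem:halfplane}
  If $p$ is not identically zero, then $p(z)\ne0$ whenever
  $\operatorname{Re}z_e>0$ for all $e\in E$.
\end{lem}

\begin{proof}
  We identify permutations with their matrices. For $e=(a\;b)$ let
  $w_e$ be the vector with entries $1$ at $a$, $-1$ at $b$ and $0$
  elsewhere, so that $\alpha_S=I-\sum_{e\in S}w_ew_e^{T}$. Put
  \begin{equation*}
    t_e:=\frac{z_e}{1+z_e},
    \qquad A:=I-\sum_{e\in E}t_e\,w_ew_e^{T},
  \end{equation*}
  and let $c(t)$ be the minor of $I-\rho A$ obtained by removing the
  first row and the first column. It is affine in each $t_e$, which
  multiplies a matrix of rank one. When $t$ is the indicator of $S$,
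  the minor is $1$ if $\rho\alpha_S$ has a single cycle, and $0$
  otherwise. By multilinear interpolation,
  $c(t)=p(z)/\prod_e(1+z_e)$.

  The matrix $A$ has eigenvalue $(1-z_e)/(1+z_e)$, of modulus less
  than one, on each of the orthogonal vectors $w_e$, and it is the
  identity on their orthogonal complement. If $\rho Ax=x$, then
  $\|Ax\|=\|x\|$, so $x$ lies in that complement. Thus $x$ is fixed by
  every $\alpha_S$ and by $\rho$. As some $\rho\alpha_S$ has a single
  cycle, $x$ is constant. Hence $I-\rho A$ has a one-dimensional
  kernel, and its rows and columns add up to zero. Its adjugate is
  then a nonzero multiple of the matrix of ones, and $c(t)\ne0$.
\end{proof}

\begin{lem}
  \label{lem:sector}
  If $p_m$ is not identically zero, then $p_m(z)\ne0$ whenever all the
  $z_e$ belong to the sector $\Sigma:=\{\zeta\ne0:|\arg\zeta|<\pi/4\}$.
\end{lem}

\begin{proof}
  Let $m_0$ and $m_1$ be the lowest and highest degrees in $p$. The
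  polynomials $p_{m_0}$ and $p_{m_1}$ are limits of $t^{-m_0}p(tz)$
  and $t^{-m_1}p(tz)$ as $t\to0^+$ and $t\to+\infty$. By Lemma
  \ref{lem:halfplane} and Hurwitz's theorem, they do not vanish on
  $\Sigma^E$.

  Looking at the sign of $\rho\alpha_S$, all degrees in $p$ have the
  same parity. So for fixed $z\in\Sigma^E$ we can write
  $p(tz)=t^{m_0}q(t^2)$, where $q$ is a polynomial of degree exactly
  $(m_1-m_0)/2$ with $q(0)\ne0$. Lemma \ref{lem:halfplane} shows that
  $p(tz)\ne0$ for $t\ne0$ with $|\arg t|\le\pi/4$. Hence all roots of
  $q$ lie in the open left half-plane. By the Gauss--Lucas theorem,
  the same holds for its derivatives of order up to $\deg q$. None of
  them vanishes at the origin, so all the coefficients of $q$ are
  nonzero, and $p_m(z)$ is one of them.
\end{proof}

\begin{lem}
  \label{lem:influence}
  Let $S$ be uniform in $\FF_m(\rho,E)$. For every $e\in E$ with
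  $\P(e\in S)>0$,
  \begin{equation*}
    \sum_{e'\in E}\big|\P(e'\in S\mid e\in S)-\P(e'\in S)\big|\le5.
  \end{equation*}
\end{lem}

\begin{proof}
  We may assume that $\P(e\in S)<1$. Write $p_m=z_e\,a+b$, where $a$
  and $b$ do not depend on $z_e$. They are the generating polynomials
  of the nonempty families
  $\FF_{m-1}(\rho\alpha_{\{e\}},E\setminus\{e\})$ and
  $\FF_m(\rho,E\setminus\{e\})$, so by Lemma \ref{lem:sector} they do
  not vanish when their variables lie in $\Sigma$. Moreover, $b/a$ is
  never a negative real number there, since otherwise $z_e=-b/a$ would
  give a zero of $p_m$.

  Take $\phi:E\setminus\{e\}\to[-1,1]$, and evaluate $b/a$ at
  $z_{e'}=\exp(\zeta\phi(e'))$. Its principal logarithm $\psi(\zeta)$
  is a holomorphic map from the strip $|\operatorname{Im}\zeta|<\pi/4$
  to the strip $|\operatorname{Im}\psi|<\pi$, and $\psi(0)$ is real.
  The Schwarz lemma gives $|\psi'(0)|\le4$. Computing this derivative
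  and choosing the signs of $\phi$,
  \begin{equation*}
    \sum_{e'\ne e}
    \big|\P(e'\in S\mid e\in S)-\P(e'\in S\mid e\notin S)\big|\le4.
  \end{equation*}
  The terms with $e'\ne e$ in the statement are those of this sum
  multiplied by $\P(e\notin S)$, and the term $e'=e$ is at most $1$.
\end{proof}

\end{document}
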